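\documentclass[11pt,letterpaper]{article}

\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\RandOff}{\mathsf{RandOff}}
\newcommand{\SellerP}{\mathsf{SellerP}}
\newcommand{\BuyerP}{\mathsf{BuyerP}}
\newcommand{\SProfit}{\mathsf{SProfit}}
\newcommand{\BProfit}{\mathsf{BProfit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}[section]

\title{First-Best Gains-from-Trade in Polar Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a buyer and a seller who bargain over one item and have independent private types. Fei proved that letting a uniformly random agent make a take-it-or-leave-it offer secures at least $1/3.15$ of the first-best gains-from-trade. We give a short proof of this theorem, with $\pi$ in place of $3.15$. We write the first-best in polar coordinates, and substitute a cosine for the radius in the buyer's term and a sine in the seller's term. The result is an average of posted-price profits. The proof applies directly to all distributions with finite means. We also show that replacing the rays by curves recovers the constant $e$ of Bei, Wu, and Zhou.
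\end{abstract}

\section{Introduction}

Private information prevents a buyer and a seller from carrying out every mutually beneficial trade. A basic theorem about bilateral trade says that a very simple bargaining protocol nevertheless keeps a constant fraction of the surplus. This paper gives a short proof of that theorem.

\subsection{Model}

A seller can supply one item at a private cost $c\sim G$, and a buyer has a private value $v\sim F$ for it. The two are independent real random variables with finite first moments. Trading exactly when the value exceeds the cost yields the \textit{first-best} gains-from-trade
\[
\FB:=\E\left[(v-c)^{+}\right].
\]
By \citet{MS}, this benchmark is in general out of reach for mechanisms that are Bayesian incentive compatible, individually rational and weakly budget balanced. The following three mechanisms have all of these properties.
\begin{itemize}
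\item The seller-pricing mechanism. The seller posts a price $p_c\in\argmax_p\,(p-c)\Pr[v\geq p]$, and the buyer accepts if $v\geq p_c$. The gains-from-trade is
\[
\SellerP:=\E\left[(v-c)\cdot\mathbf{1}\{v\geq p_c\}\right].
\]
\item The buyer-pricing mechanism. The buyer posts a price $p_v\in\argmax_p\,(v-p)\Pr[c\leq p]$, and the seller accepts if $c\leq p_v$. The gains-from-trade is
\[
\BuyerP:=\E\left[(v-c)\cdot\mathbf{1}\{c\leq p_v\}\right].
\]
\item The random-offerer mechanism. Each of the two mechanisms above is run with probability one half, so that
\[
\RandOff:=\tfrac12\SellerP+\tfrac12\BuyerP.
\]
\end{itemize}
Ties among optimal prices may be broken by any measurable rule.

\subsection{Our Results}

\citet*{DMSW} obtained the first constant bound, $\FB\leq 8.23\cdot\RandOff$, and \citet{Fei} lowered the constant to $3.15$. We address the following question.

\begin{problem}
How simply can one prove that $\FB\leq 3.15\cdot\RandOff$?
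\end{problem}

Three other proofs of this bound or a stronger one are relevant. \citet{HW} recast Fei's argument geometrically. Like Fei, they cut the first-best at a quantile given by a parameter $\lambda$, estimate the pieces in two different ways, add the resulting inequality to its mirror image, and optimize $\lambda$ numerically. \citet{Jo} reaches the constant $\pi$ through a Lagrangian bound on a lattice, followed by ironing and limiting arguments. \citet*{BWZ} reach the constant $e$, even in matching markets. They post prices along a randomly contracted copy of the efficient region, and evaluate the expected profit with an integral identity established for that purpose.

In Section~\ref{sec:main}, we prove Fei's theorem with Jo's constant.

\begin{theorem}\label{thm:intro}
For all $F$ and $G$, we have $\FB\leq\pi\cdot\RandOff\leq 3.15\cdot\RandOff$.
\end{theorem}

The proof consists of a change of variables and one estimate, namely that an optimal price earns at least as much as any other price. It does not cut the first-best into pieces, and it has no parameter to optimize and no symmetrization step. It needs no virtual values, no integration by parts and no reduction to smooth distributions. The constant is twice the length of the interval $(0,\pi/2)$.

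Section~\ref{sec:e}, which is not needed for Theorem~\ref{thm:intro}, shows that another change of variables gives the best constant currently known.

\begin{theorem}[\citealp{BWZ}]
For all $F$ and $G$, we have $\FB\leq e\cdot\RandOff$.
\end{theorem}

\subsection{More Related Work}

Neither constant is new, and our proof borrows several ideas. Passing to the offerers' profits, and bounding these by offers at rescaled quantiles, goes back to \citet{DMSW}. Shrinking the efficient region by two random factors that move in opposite directions is due to \citet*{BLWZ}. They use it to bound a Lagrangian for the optimal budget-balanced mechanism, and at multiplier $1$ their coefficient is $2/\pi$. \citet*{BCWWX} use a related coupling of two exponential clocks. The closest work to ours is that of \citet{BWZ}, who read posted prices off the boundary of the shrunken region. Our contribution is to parametrize the region by rays. The shrinking factors then come out of a first-year calculus substitution, and no separate identity about them has to be proved.

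The optimal budget-balanced mechanism obtains half of $\FB$, and this is tight \citep{LQRW}. The random-offerer mechanism can obtain less than half \citep{BDK}, and stronger examples appear in \citet{Jo} and \citet{SC}. \citet{Fei} also finds the exact ratio of seller-pricing under a monotone hazard rate assumption, a separate result that we do not revisit.

\section{Bounding the Ratio by \texorpdfstring{$\pi$}{pi}}\label{sec:main}

In this section we prove Theorem~\ref{thm:intro}. We assume from now on that $\FB>0$, since otherwise there is nothing to prove.

\subsection{Notational Preparations}

\begin{enumerate}
\item For $x,y\in(0,1)$, define the quantile functions
\[
V(x):=\sup\{p:\Pr[v\geq p]\geq x\},\qquad C(y):=\inf\{p:\Pr[c\leq p]\geq y\}.
\]
Then $V$ is non-increasing and $C$ is non-decreasing, and they map the uniform distribution to $F$ and $G$. The buyer accepts the price $V(x)$ with probability at least $x$, and the seller accepts the price $C(y)$ with probability at least $y$.

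\item Let $S(y)\geq0$ be the optimal expected profit of an offering seller with cost $C(y)$, and let $B(x)\geq 0$ be that of an offering buyer with value $V(x)$. Since the seller may post $V(x)$ and the buyer may post $C(y)$,
\begin{equation}\label{eq:offer}
x\big(V(x)-C(y)\big)\leq S(y),\qquad y\big(V(x)-C(y)\big)\leq B(x).
\end{equation}
Put $\SProfit:=\int_0^1S(y)\d y$ and $\BProfit:=\int_0^1B(x)\d x$. An agent who accepts an offer has non-negative utility, so $\SProfit\leq\SellerP$ and $\BProfit\leq\BuyerP$.

\item Let $D:=\{(x,y)\in(0,1)^2:V(x)>C(y)\}$ be the efficient region. It is non-empty, and decreasing a coordinate never leaves it. The ray of slope $m>0$ exits $D$ at the point $(X(m),Y(m))$, where
\[
X(m):=\sup\{x:(x,mx)\in D\},\qquad Y(m):=mX(m)=\sup\{y:(y/m,y)\in D\}.
\]
Thus $X$ is non-increasing, $Y$ is non-decreasing, and both take values in $(0,1]$. They are locally Lipschitz, because $\frac{m}{m'}X(m)\leq X(m')\leq X(m)$ for $m<m'$. Differentiating $Y=mX$ and multiplying by $X$ gives, for almost every $m$,
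\begin{equation}\label{eq:product}
X^2=XY'+Y|X'|.
\end{equation}
Here and below we omit the argument $m$.
\end{enumerate}

\subsection{Proof of Main Theorem}

The first-best is an integral over the rays in $D$. Since $V-C$ is a function of $x$ minus a function of $y$, we may traverse a ray outwards for one term and inwards for the other. This replaces the ray by a quarter of an ellipse (Figure~\ref{fig:ray}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\filldraw[fill=black!8] (0,0)--(0,3.6) .. controls (1.0,3.5) and (1.6,2.3) .. (2.6,2.0)
  .. controls (3.4,1.76) and (3.9,1.0) .. (4,0)--cycle;
\draw[->] (0,0)--(4.5,0) node[right] {$x$};
\draw[->] (0,0)--(0,4) node[above] {$y$};
\draw[dotted] (2.6,0)--(2.6,2)--(0,2);
\draw[thick,dashed] (0,0)--(2.6,2);
\draw[very thick,blue] (2.6,0) arc[start angle=0,end angle=90,x radius=2.6,y radius=2];
\fill (2.6,2) circle (1.6pt) node[above right] {$(X,Y)$};
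\node at (0.55,2.75) {$D$};
\end{tikzpicture}
\caption{A ray (dashed) and the arc $(X\cos\theta,Y\sin\theta)$ that replaces it.}
\label{fig:ray}
\end{figure}

\begin{lemma}\label{lem:polar}
We have
\[
\FB=\int_0^\infty\!\int_0^{\pi/2}\big(V(X\cos\theta)-C(Y\sin\theta)\big)\,X^2\cos\theta\sin\theta\d\theta\d m.
\]
\end{lemma}
\begin{proof}
In the polar coordinates $(x,y)=(rX,rY)$, the area element is $X^2\,r\d r\d m$. Hence
\[
\FB=\iint_D\big(V(x)-C(y)\big)\d x\d y=\int_0^\infty X^2\left(\int_0^1V(rX)\,r\d r-\int_0^1C(rY)\,r\d r\right)\d m.
\]
Both inner integrals are finite, since $V$ and $C$ are integrable. Substitute $r=\cos\theta$ in the first and $r=\sin\theta$ in the second.
\end{proof}

For a fixed $\theta$, the point $(X\cos\theta,Y\sin\theta)$ runs along a monotone curve as $m$ varies. Such a curve describes a pricing strategy for each agent.

\begin{lemma}\label{lem:offer}
Let $a,b\in(0,1)$ and $\Delta:=V(aX)-C(bY)$. Then $\Delta>0$, and
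\[
ab\int_0^\infty\Delta\cdot XY'\d m\leq\SProfit,\qquad ab\int_0^\infty\Delta\cdot Y|X'|\d m\leq\BProfit.
\]
\end{lemma}
\begin{proof}
The point $(aX,bY)$ lies in $D$, so $\Delta>0$. By \eqref{eq:offer}, we have $aX\Delta\leq S(bY)$ and $bY\Delta\leq B(aX)$. The two left-hand sides are therefore at most
\[
\int_0^\infty S(bY)\,bY'\d m\leq\int_0^1S(y)\d y
\qquad\text{and}\qquad
\int_0^\infty B(aX)\,a|X'|\d m\leq\int_0^1B(x)\d x,
\]
by the monotone substitutions $y=bY$ and $x=aX$.
\end{proof}

The theorem follows by putting the two lemmas together.

\begin{theorem}
$\FB\leq\pi\cdot\RandOff$.
\end{theorem}
\begin{proof}
The integrand in Lemma~\ref{lem:polar} is non-negative, so we may integrate over $m$ first. By \eqref{eq:product} and Lemma~\ref{lem:offer} with $(a,b)=(\cos\theta,\sin\theta)$, the integral over $m$ is at most $\SProfit+\BProfit$ for every $\theta$. Therefore
\[
\FB\leq\frac{\pi}{2}\left(\SProfit+\BProfit\right)\leq\frac{\pi}{2}\left(\SellerP+\BuyerP\right)=\pi\cdot\RandOff.\qedhere
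\]
\end{proof}

\begin{remark}
In \citet{Fei} and \citet{HW}, the two profits enter with unequal weights, which is why those proofs must be symmetrized. Here the two terms of \eqref{eq:product} divide each thin sector of $D$ between the seller and the buyer, and the weights are equal from the start.
\end{remark}

\section{Bounding the Ratio by \texorpdfstring{$e$}{e}}\label{sec:e}

Lemma~\ref{lem:polar} sweeps out $D$ twice with the same Jacobian, once by $(X\cos\theta,Y\cos\theta)$ and once by $(X\sin\theta,Y\sin\theta)$. It takes the buyer's coordinate from the first sweep and the seller's from the second. In this section we do the same with two curved sweeps. The resulting scale factors $e^{-u},e^{u-1}$ and weights $1-u,u$ are those of \citet{BWZ}, and only the derivation differs.

\subsection{Preliminaries}

We use the following standard change-of-variables formula \citep[Section~3.3.3]{EG}. If $\Phi$ is an injective, locally Lipschitz map from an open set $U\subseteq\mathbb{R}^2$ to $\mathbb{R}^2$, and $f$ is integrable on $\Phi(U)$, then $\int_{\Phi(U)}f=\int_U(f\circ\Phi)\,|\det\nabla\Phi|$. The next lemma supplies suitable maps.

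\begin{lemma}\label{lem:sweep}
Let $\alpha,\beta:[0,1]\to[0,1]$ be smooth and strictly monotone, with $\alpha=\beta=1$ at one endpoint and $\alpha\beta=0$ at the other. Then $(u,m)\mapsto(\alpha(u)X,\beta(u)Y)$ is injective on $(0,1)\times(0,\infty)$, and its image is $D$ up to a null set.
\end{lemma}
\begin{proof}
For $x,y>0$, let $N(x,y):=x/X(y/x)=y/Y(y/x)$. This function is continuous, homogeneous of degree one, non-decreasing in each coordinate, and at least $\max\{x,y\}$. The set $\{N<1\}$ is $D$ up to a null set, and $m\mapsto(X,Y)$ is a bijection onto $\{N=1\}$. As $u$ moves from the first endpoint to the second, $N(x/\alpha(u),y/\beta(u))$ increases strictly and continuously from $N(x,y)$ to $\infty$. It therefore equals $1$ for exactly one $u\in(0,1)$ if $N(x,y)<1$, and for no such $u$ otherwise.
\end{proof}

\subsection{Proof of the Bound}

\begin{theorem}
$\FB\leq e\cdot\RandOff$.
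\end{theorem}
\begin{proof}
Lemma~\ref{lem:sweep} applies to both of the maps
\[
\Phi(u,m):=\big(e^{-u}X,\ (1-u)e^{u}Y\big),\qquad\Psi(u,m):=\big(ue^{1-u}X,\ e^{u-1}Y\big).
\]
Direct differentiation gives $|\det\nabla\Phi|=|\det\nabla\Psi|=(1-u)XY'+uY|X'|$ almost everywhere. Use $\Phi$ to compute $\iint_DV(x)\d x\d y$ and $\Psi$ to compute $\iint_DC(y)\d x\d y$. Subtracting, we get
\[
\FB=\int_0^1\!\int_0^\infty\big(V(e^{-u}X)-C(e^{u-1}Y)\big)\big((1-u)XY'+uY|X'|\big)\d m\d u.
\]
Now apply Lemma~\ref{lem:offer} with $(a,b)=(e^{-u},e^{u-1})$, for which $ab=1/e$:
\[
\FB\leq e\int_0^1\big((1-u)\cdot\SProfit+u\cdot\BProfit\big)\d u=\frac e2\left(\SProfit+\BProfit\right)\leq e\cdot\RandOff.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2021)Babaioff, Dobzinski, and Kupfer]{BDK}
Moshe Babaioff, Shahar Dobzinski, and Ron Kupfer.
\newblock A note on the gains from trade of the random-offerer mechanism.
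\newblock arXiv:2111.07790, 2021.

\bibitem[Bei et~al.(2026a)Bei, Li, Wu, and Zhou]{BLWZ}
Xiaohui Bei, Bo Li, Wenhao Wu, and Shengwei Zhou.
\newblock Second-best gains from trade in matching markets.
\newblock arXiv:2609.18724, 2026a.

\bibitem[Bei et~al.(2026b)Bei, Wu, and Zhou]{BWZ}
Xiaohui Bei, Wenhao Wu, and Shengwei Zhou.
\newblock The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets.
\newblock arXiv:2609.37997, 2026b.

\bibitem[Bergemann et~al.(2026)Bergemann, Cai, Wang, Wu, and Xu]{BCWWX}
Dirk Bergemann, Yang Cai, Kangning Wang, Jinzhao Wu, and Renzhe Xu.
\newblock Second-best trade is half efficient in multidimensional markets.
\newblock arXiv:2611.14489, 2026.

\bibitem[Deng et~al.(2022)Deng, Mao, Sivan, and Wang]{DMSW}
Yuan Deng, Jieming Mao, Balasubramanian Sivan, and Kangning Wang.
\newblock Approximately efficient bilateral trade.
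\newblock In \emph{STOC}, pages 718--721, 2022.

\bibitem[Evans and Gariepy(1992)]{EG}
Lawrence C. Evans and Ronald F. Gariepy.
\newblock \emph{Measure Theory and Fine Properties of Functions}.
\newblock CRC Press, 1992.

\bibitem[Fei(2022)]{Fei}
Yumou Fei.
\newblock Improved approximation to first-best gains-from-trade.
\newblock In \emph{WINE}, pages 204--218, 2022. arXiv:2205.00140.

\bibitem[Hartline and Wang(2025)]{HW}
Jason Hartline and Kangning Wang.
\newblock A geometric analysis of gains from trade.
\newblock arXiv:2508.06469, 2025.

\bibitem[Jo(2026)]{Jo}
Sunghyeon Jo.
\newblock Tighter bounds for the random-offerer mechanism in bilateral trade.
\newblock arXiv:2607.13959, 2026.

\bibitem[Liu et~al.(2026)Liu, Qin, Ren, and Wang]{LQRW}
Zhengyang Liu, Ying Qin, Zeyu Ren, and Zihe Wang.
\newblock Second-best bilateral trade is $1/2$ efficient.
\newblock arXiv:2606.03849, 2026.

\bibitem[Myerson and Satterthwaite(1983)]{MS}
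Roger B. Myerson and Mark A. Satterthwaite.
\newblock Efficient mechanisms for bilateral trading.
\newblock \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\bibitem[Shang and Chen(2026)]{SC}
Heyang Shang and Jing Chen.
\newblock An improved upper bound for the random-offerer mechanism in bilateral trade via recursive hard instances.
\newblock arXiv:2610.06547, 2026.

\end{thebibliography}

\end{document}
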